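# An exact embedding of loop quantum cosmology in $(b,v)$ variables into a full theory on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solvable loop quantum cosmology is embedded exactly into a loop quantisation of general relativity with a massless scalar field, on graphs with any number of vertices. No spatial gauge is fixed, no lattice is introduced, and no term of the Einstein equations is dropped. The construction rests on a canonical transformation, defined on an open set of analytic solutions around the flat FRW model, to dressed $(b,v)$ variables in which the full Hamiltonian density takes the FRW form. The resulting quantum theory is anomaly free and has semiclassical states for every solution in this set. Its dynamics preserves the homogeneity constraints, whose kernel carries the difference equation of loop quantum cosmology. The dressing is non-local in space. We also show that local reduction constraints on a graviton mode cannot be preserved by the evolution.

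## 1 Introduction

The relation between loop quantum cosmology (LQC) and a full theory of quantum gravity has been studied through kinematical embeddings [4, 5, 6], effective equations [7, 8] and one-vertex models [9]. An exact dynamical statement was obtained by Bodendorfer [1]. He quantised general relativity in variables modelled on the volume $v$ and mean curvature $b$ of LQC, and recovered the difference equation of [10]. His derivation uses the diagonal metric gauge and states with a single vertex. The full Hamiltonian is sketched on a fixed lattice, and its anomaly freedom, its semiclassical states and its viability on finer graphs are left open.

Later work reached many vertices by dropping the spatial derivative terms [2, 3]. Beetle, Engle, Hogan and Mendonça keep these terms, but find that their symmetric sector should not be expected to be preserved by the Hamiltonian [5].

In this paper, we absorb the spatial derivatives into the elementary variables. This leads to three results:

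1) On an open set of solutions containing the flat FRW models, general relativity with a massless scalar field has a diffeomorphism covariant canonical normal form. In it, the scalar field momentum is $\sqrt{3/2}\,v(x)b(x)$ at every point, and the gravitons are constants of motion (Theorem 1).

2) The loop quantisation of these variables needs neither a spatial gauge fixing nor a lattice. Its constraints are anomaly free, and every classical solution in the above set has semiclassical states (Theorem 2).

3) On every graph, solvable LQC embeds isometrically into the kernel of the reduction constraints. The embedding intertwines the total volume and the Hamiltonian exactly, and all such embeddings are classified (Theorem 3).

We use "full theory" in the sense of [1]: all local degrees of freedom are quantised with loop methods, in variables that may differ from the Ashtekar-Barbero ones. Our variables are non-local functions of the ADM data. They equal those of [1] on FRW solutions, and are related to them by explicit formulae at high curvature. Proposition 1 explains why local constraints do not suffice.

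Several ingredients are known. Quantising the derivative-free limit of gravity goes back to Isham [11], and Niedermaier removed the derivatives by a canonical transformation given as a formal power series [12]. Solutions with prescribed behaviour at the big bang were constructed by Andersson and Rendall [13], and converse results are given in [14, 15, 16]. Lemma 1 is a version of these existence results, which we prove only because we need holomorphic dependence on the data. The $\mathfrak{su}(1,1)$ structure of LQC is from [17, 18], the addition of its representation labels under coarse graining is from [3], and complex symmetry constraints are from [4, 5]. What is new, to our knowledge, is the exact normal form and the embedding built on it.

Section 2 outlines the strategy and section 3 derives the normal form. Sections 4 and 5 treat the quantum theory and its reduction. Comments and a conclusion follow in sections 6 and 7. The longer proofs are in three appendices.

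## 2 General strategy

We follow the steps of [1], with the gauge fixing replaced by a canonical transformation.

1. **Use the scalar field as a clock.** Spatial diffeomorphisms remain gauge transformations.
2. **Remove the spatial derivatives.** A solution is labelled by the derivative-free solution that it approaches at the big bang. We show that this labelling is canonical.
3. **Remove the shear.** An explicit pointwise transformation then gives the variables $(b,v)$.
4. **Quantise.** The Hamiltonian constraint is defined on all graphs at once.
5. **Reduce and compare.** We require all point holonomies to agree and compute the dynamics on the solutions.

## 3 Classical preparations

### 3.1 Field equations

We set $8\pi G=1$ and $\Sigma=(\mathbb R/2\pi\mathbb Z)^3$. Fields and diffeomorphisms are real analytic. We abbreviate
$$\kappa=\sqrt{3/2},\qquad \omega=\kappa/3,\qquad \epsilon=\omega/40 .$$

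We use the slices $\phi=t$, identified with each other along their normals. Let $\Pi>0$ be the momentum of $\phi$. The lapse is then $N=\sqrt q/\Pi$, and the wave equation reads $\dot\Pi=0$. Let $k^a{}_b=NK^a{}_b$ be the rescaled extrinsic curvature. The ADM momentum with mixed indices is $P=\frac\Pi2(k-\operatorname{tr}k)$.

In matrix notation, the ADM evolution equations are
$$\dot q=2qk,\qquad \dot k=F(q):=-N^2\,\mathrm{Ric}+N\,DDN, \tag{3.1}$$
where one index of $F$ is raised. The constraints are
$$\mathcal H:=\mathcal H_0+N^2R=0,\qquad \mathcal H_0:=(\operatorname{tr}k)^2-\operatorname{tr}k^2-1, \tag{3.2}$$
$$\mathcal M_a:=D_bP^b{}_a=\partial_bP^b{}_a-\tfrac12\operatorname{tr}(Pq^{-1}\partial_aq)=0. \tag{3.3}$$
The symplectic potential is $\theta_t=\int\operatorname{tr}(Pq^{-1}\delta q)$, and the true Hamiltonian is $-\int\Pi$.

The variables of [1] are $\alpha=\sqrt q$ and $b_{\rm geo}:=-P_\alpha=2\Pi\operatorname{tr}k/(3\alpha)$. The expanding flat FRW solutions have $k=\omega\mathbb 1$, with the big bang at $t=-\infty$.

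### 3.2 Removing the spatial derivatives

To a solution of (3.1) we associate
$$z(t)=(Q,k,\Pi),\qquad Q:=q\,e^{-2tk},$$
which would be constant if $F$ vanished. Let $\mathcal A$ be the set of triples in which $Q$ is a Riemannian metric, $\Pi$ is a positive density, and $k$ is $Q$-self-adjoint with eigenvalues in $(\omega-\epsilon,\omega+\epsilon)$. There is no smallness condition on $Q$ or $\Pi$.

We measure $z$ by applying the norms
$$\|f\|_s=\sum_{m\in\mathbb Z^3}(1+|m|)^2e^{s|m|}|\hat f_m|,\qquad s>0,$$
to $\Pi$ and to the symmetric tensors $Q$ and $Qk$.

**Lemma 1.** *Let $z_0\in\mathcal A$. For every sufficiently small $s$ there are $r,C>0$ and $T<0$ such that the following holds on the complex ball $\|z-z_0\|_s<r$.*

*(a) Each $z$ in the ball is the limit of $z(t)$, as $t\to-\infty$, for exactly one solution of (3.1) on $t\le T$. This solution depends holomorphically on $z$, and $\|z(t)-z\|_{s/2}\le Ce^{3\omega t}$. It satisfies $N^2R=O(e^{3\omega t})$.*

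*(b) A real solution with $z(t_1)$ in the ball at some $t_1\le T$ exists for all $t\le t_1$, and $z(t)$ converges to an element of $\mathcal A$.*

The proof is in appendix A. Let $\mathcal S$ be the set of solutions of (3.1)–(3.3) whose $z(t)$ converges, in one of these norms, to an element of $\mathcal A$. By part (b), $\mathcal S$ is open in terms of analytic Cauchy data on early slices. It contains the expanding flat FRW solutions.

From now on, variations are taken along differentiable families in $\mathcal S$. We write $\mathcal M^0_a(z)$ and $\theta(z)$ for $\mathcal M_a$ and $\theta_t$ with $q$ replaced by $Q$.

**Lemma 2.** *The solution with limit $z\in\mathcal A$ satisfies the constraints if and only if $\mathcal H_0(z)=0$ and $\mathcal M_a^0(z)=0$. On $\mathcal S$,*
$$\theta_t=\theta(z)+\delta\int_{-\infty}^tdt'\int_\Sigma\Pi N^2R. \tag{3.4}$$

*Proof.* $P$ commutes with $k$, and $\operatorname{tr}(P\,\delta k)=-\frac14\Pi\,\delta\mathcal H_0$. For $q=Qe^{2tk}$, it follows that
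$$\operatorname{tr}(Pq^{-1}\delta q)=\operatorname{tr}(PQ^{-1}\delta Q)-\Pi(1+\mathcal H_0)\,\delta t-\tfrac12t\,\Pi\,\delta\mathcal H_0 . \tag{3.5}$$
This identity also holds if $t$ is a field, or if $\delta$ is a spatial derivative. In particular, $\mathcal M_a=\mathcal M^0_a(z(t))+\frac14t\,\Pi\,\partial_a\mathcal H_0$.

Lemma 1 now gives $\mathcal H=\mathcal H_0(z)+O(e^{3\omega t})$. If $\mathcal H_0(z)=0$, it also gives $\mathcal M_a=\mathcal M^0_a(z)+O(|t|e^{3\omega t})$. This proves the "only if" part.

For the converse, put $S=k-\operatorname{tr}k$. We have
$$\dot N=N\operatorname{tr}k,\qquad \dot R=-2\operatorname{tr}(k\,\mathrm{Ric})+2D_aD_bS^{ab},$$
$$\dot P=\tfrac12\sqrt q\,\big(-N(\mathrm{Ric}-R)+DDN-\Delta N\big).$$
Using the contracted Bianchi identity in the second line, we find
$$\dot{\mathcal H}=2N D_a\big(ND_bS^{ab}-S^{ab}D_bN\big)=\frac4\Pi\,\partial_a(N^2q^{ab}\mathcal M_b),$$
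$$\dot{\mathcal M}_a=D_b\dot P^b{}_a-\operatorname{tr}(P\partial_ak)=\tfrac14\Pi\,\partial_a(N^2R)+\tfrac14\Pi\,\partial_a\mathcal H_0=\tfrac14\Pi\,\partial_a\mathcal H .$$
Consider $E=\int(\Pi\mathcal H^2+16N^2q^{ab}\mathcal M_a\mathcal M_b/\Pi)$. The mixed terms in $\dot E$ cancel after an integration by parts, so that
$$\dot E=32\int N^2(\operatorname{tr}k-k)^{ab}\mathcal M_a\mathcal M_b/\Pi\le4(\omega+\epsilon)E .$$
If $z$ satisfies its constraints, then $E(t_0)=O(t_0^2e^{6\omega t_0})$. Hence $E(t)\le E(t_0)e^{4(\omega+\epsilon)(t-t_0)}\to0$ as $t_0\to-\infty$, and the constraints hold.

Finally, $\dot\theta_t=\int\operatorname{tr}(\dot Pq^{-1}\delta q)+2\int\operatorname{tr}(P\,\delta k)$. The standard variation of $\int N\sqrt qR$, with $\sqrt q=\Pi N$, shows that the first term equals $\frac12\delta\int\Pi N^2R+\frac12\int N^2R\,\delta\Pi$. Since $\delta\mathcal H=0$, the second equals $\frac12\int\Pi\,\delta(N^2R)$. Thus $\dot\theta_t=\delta\int\Pi N^2R$.

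By holomorphy and Cauchy's estimates, the bounds of Lemma 1 also hold for variations. Equation (3.5) therefore gives $\theta_t\to\theta(z)$ as $t\to-\infty$, and integration yields (3.4). ∎

### 3.3 Dressed $(b,v)$ variables

Let $z$ be the limit of a solution in $\mathcal S$, and let $\sigma$ be the traceless part of the corresponding $P$. The constraint $\mathcal H_0=0$ says that
$$k=\frac\omega\chi+\frac{2\sigma}\Pi,\qquad \chi^{-2}=1+\frac{4\operatorname{tr}\sigma^2}{\Pi^2}. \tag{3.6}$$

Fix a constant $b_*>0$. Let $t_*(x)$ be the time at which the derivative-free solution $Qe^{2tk}$ has $b_{\rm geo}=b_*$ at $x$:
$$\frac{2\Pi\operatorname{tr}k}{3\sqrt{\det Q}}\,e^{-t_*\operatorname{tr}k}=b_* .$$
We define
$$b=b_*e^{-\kappa(t-t_*)},\qquad v=\frac{\Pi}{\kappa b},\qquad g=Qe^{2t_*k},\qquad p^{ab}=\sigma^a{}_cg^{cb}. \tag{3.7}$$
Here $b$ is a scalar and $v$ is a density. Only the conformal class $[g]$ will be an independent variable.

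**Theorem 1.** *At each $t$, the map to $(v,b,[g],\sigma)$ commutes with diffeomorphisms. It is a bijection from $\mathcal S$ to the solutions of*
$$v\,\partial_ab-2\nabla^{(g)}_cp^c{}_a=0 \tag{3.8}$$
*for which $v,b>0$ and the eigenvalues of (3.6) are within $\epsilon$ of $\omega$. Moreover:*

*(i) $\Pi=\kappa vb$ at every point. The Einstein equations become $\dot v=\kappa v$ and $\dot b=-\kappa b$, with $[g]$ and $\sigma$ constant.*

*(ii) The ADM symplectic potential equals $\int(v\,\delta b+p^{ab}\delta g_{ab})$ up to an exact form.*

*(iii) On flat FRW solutions, $v=\alpha$ and $b=b_{\rm geo}$. In general, as $t\to-\infty$,*
$$\alpha\,b_{\rm geo}=\frac{vb}{\chi}\big(1+O(e^{3\omega t})\big),\qquad b_{\rm geo}=b_*\Big(\frac b{b_*}\Big)^{1/\chi}\big(1+O(|t|e^{3\omega t})\big).$$

*Proof.* All constructions are covariant, and the solution in Lemma 1 is unique. The map therefore commutes with diffeomorphisms.

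To invert (3.7), read off $\Pi$ and $t_*$ from $v$ and $b$, and obtain $k$ from (3.6). Then $g$ is the metric in $[g]$ with volume form $2\Pi\operatorname{tr}k/(3b_*)$, and $Q=ge^{-2t_*k}$. Statement (i) holds by construction.

Apply (3.5) with $t=t_*(x)$ and $\mathcal H_0=0$, and insert $P=\sigma-\frac13\Pi\operatorname{tr}k$. This gives
$$\operatorname{tr}(PQ^{-1}\delta Q)=p^{ab}\delta g_{ab}-b_*\,\delta\sqrt g+\Pi\,\delta t_* .$$
The middle term is exact, and $\Pi\,\delta t_*=v\,\delta b$. Together with (3.4), this proves (ii).

The last identity uses only $\mathcal H_0=0$. Taking $\delta$ to be a Lie derivative and integrating over $\Sigma$ shows that $\mathcal M^0_a=0$ is equivalent to (3.8). Lemmas 1 and 2 then give the bijection.

For a derivative-free solution, (iii) holds without error terms, because $\operatorname{tr}k=\kappa/\chi$. The error terms follow from Lemma 1(a). On flat FRW solutions, $F=0$ and $\chi=1$. ∎

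We thus have the canonical pair $\{b(x),v(y)\}=\delta^{(3)}(x,y)$ and the true Hamiltonian $-\kappa\int vb$. As in [19], arbitrary slices are restored by adjoining $(\phi,\Pi)$ with the Abelian constraints
$$\Pi(x)-\kappa\,v(x)b(x)=0. \tag{3.9}$$
This leaves the reduced phase space unchanged, since every gauge orbit passes through $\phi=t$.

### 3.4 Reduction constraints

By Theorem 1, a solution is flat FRW if and only if
$$\sigma=0,\qquad b\text{ is constant},\qquad v\text{ is the volume form of a flat metric in }[g]. \tag{3.10}$$
These conditions are second class, so only a first class half of them can be imposed on quantum states. This half has to be preserved by the dynamics, which is where local variables fail.

On the background $q=e^{2\omega t}\mathbb 1$, $\Pi=1$, a gravitational wave $h(t)e^{imx^3}$ with polarisation $h_{11}=-h_{22}$ obeys
$$\ddot h+m^2e^{4\omega t}h=0. \tag{3.11}$$
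Consider constraints that contain finitely many spatial derivatives of the ADM variables and respect the translations and cubic symmetries of the background. Their linearisation does not mix this wave with other modes. To remove the wave, a first class set must impose one condition
$$A(t,m)\,h+B(t,m)\,\dot h=0, \tag{3.12}$$
with $A$ and $B$ polynomial in $m$. The constraint $\beta=0$ of [1] is the case $A=0$.

**Proposition 1.** *Let $A$ and $B$ be polynomials in $m$ with smooth complex coefficients on a time interval, not both identically zero. Then (3.12) is not preserved by (3.11) for all $m\in\mathbb Z$.*

The proof is in appendix B. The obstruction noticed in [5] therefore cannot be removed by a better choice of local constraints of this type, even complex or time dependent ones.

## 4 Quantum kinematics

### 4.1 Hilbert space

We let $g$ be any representative of its conformal class, and impose the Weyl constraint $g_{ab}p^{ab}=0$ together with the diffeomorphism constraint. We fix a polymerisation scale $\lambda$ and set $b_*=2/\lambda$.

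The kinematical Hilbert space has the orthonormal basis $|g,\rho\rangle$. Here $g$ is an analytic symmetric tensor and $\rho:\Sigma\to\mathbb R$ has finite support $\gamma$, whose points are the vertices. As in [1],
$$\hat v[f]\,|g,\rho\rangle=\hbar\lambda\sum_xf(x)\rho(x)\,|g,\rho\rangle,$$
and the point holonomy $e^{i\mu\lambda b(x)}$ shifts $\rho(x)$ by $\mu$. The field $g_{ab}(x)$ acts by multiplication, and $e^{-ip[h]/\hbar}$ shifts $g$ by $h$, where $p[h]=\int p^{ab}h_{ab}$. This type of representation is used, for example, in [20].

Diffeomorphisms and Weyl transformations permute the basis, so they act unitarily. We work in the subspace with Riemannian $g$ and $\rho\ge0$, which they and the Hamiltonian below preserve.

Gauge invariant states are constructed as in [21]. The stabiliser of $(g,\gamma)$ acts by permuting finitely many vertices. One projects onto the invariant vectors and sums over the gauge orbit of $(g,\gamma)$, keeping the norm of the projected vector. The result is a direct sum over conformal structures with marked points, so the graviton degrees of freedom are retained.

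### 4.2 Hamiltonian constraint

At a vertex, write $\rho=j+n$ with $j\in(0,1]$ and $n\in\mathbb N_0$. We call $j$ the weight of the vertex, and define
$$K_0|j,n\rangle=(j+n)|j,n\rangle,\qquad K_+|j,n\rangle=\sqrt{(n+1)(n+2j)}\,|j,n+1\rangle, \tag{4.1}$$
together with $K_-=K_+^\dagger$ and $K_\pm=K_1\pm iK_2$. One checks that $[K_0,K_\pm]=\pm K_\pm$ and $[K_+,K_-]=-2K_0$. For any $j>0$, equation (4.1) defines the lowest weight representation $D_j$ of $\mathfrak{su}(1,1)$.

In terms of the elementary operators,
$$K_+=e^{i\lambda b}\sqrt{\rho(\rho+1)+j(1-j)} .$$
Hence $\hbar K_2$ is an ordering of $v\sin(\lambda b)/\lambda$. For integer $\rho$, it is the ordering $\sqrt v\,\sin(\lambda b)\sqrt v/\lambda$ of solvable LQC. For other $\rho$, the term $j(1-j)\le\frac14$ ensures that the volume stays positive.

We quantise $\kappa\int fvb$ as
$$\hat\Pi[f]=\kappa\hbar\sum_{x\in\gamma}f(x)K_2(x). \tag{4.2}$$
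This operator is defined on every graph, and neither creates nor removes vertices.

**Theorem 2.** *(i) For real $f$, the $\hat\Pi[f]$ are essentially self-adjoint and commute strongly. They are Weyl invariant, and diffeomorphisms act on them by transporting $f$. The constraint algebra thus has no anomaly, and (3.9) is solved by $\Psi[\phi]=e^{i\hat\Pi[\phi]/\hbar}\Psi[0]$ for arbitrary $\Psi[0]$.*

*(ii) Fix a solution in $\mathcal S$ and linearly independent test tensors $h_1,\dots,h_r$. For small $\hbar$ and every cube number $L\le1/\hbar$, there is a solution $\Psi$ of (3.9) on $L$ vertices with the following properties before gauge averaging. For smooth $f$, uniformly in $\phi=t\in\mathbb R$,*
$$\langle\hat v[f]\rangle=\int fv\Big(1+\frac{\lambda^2b^2}4\Big)+V_t\,O(L^{-1/3}+L^2\hbar^2),\qquad \Delta\hat v[f]=V_t\,O(L^{-1/2}),$$
$$\langle\hat\Pi[f]\rangle=\int f\Pi+O(L^{-1/3}),\qquad \Delta\hat\Pi[f]=O(L^{-1/2}),$$
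*where $V_t=\int v(1+\lambda^2b^2/4)$. Moreover, $\Psi$ is an eigenvector of $\hat g_{ab}(x)$ and $e^{-i\hat p[h_i]}$ with the classical eigenvalues, up to errors of norm $O(\hbar^{1/4})$.*

*Proof of (i).* The matrix elements of $K_2$ grow linearly in $n$. The basis vectors are therefore analytic vectors, and Nelson's theorem gives essential self-adjointness. For fixed $(g,\gamma)$, the terms of (4.2) act on different tensor factors, so they commute strongly. They do not involve $g$, and a diffeomorphism only moves the vertices. ∎

Part (ii) is proved in appendix C. It shows that for $\lambda b\ll1$ and $1\ll L\ll1/\hbar$, the quantum theory reproduces the dressed variables of an exact inhomogeneous solution of the Einstein equations.

## 5 Reduction constraints and quantum dynamics

### 5.1 Symmetry reduced quantum states

Of the conditions on $([g],\sigma)$ in (3.10), we impose that $g$ is a fixed flat metric and drop the conjugate condition. This is preserved by (4.2).

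For the remaining conditions, fix a graph $\gamma$ and weights $j_x$, and put $j=\sum_xj_x$. At each vertex, we order the point holonomy $e^{-i\lambda b}$ as
$$Z_x=(K_0(x)+j_x)^{-1}K_-(x),$$
and impose
$$(Z_x-Z_y)\Psi=0\qquad\text{for all }x,y\in\gamma. \tag{5.1}$$
The $Z_x$ are bounded and commute, so these constraints are first class.

The classical counterpart of $Z_x$ is $e^{-i\lambda b(x)}\sqrt{(\rho_x-j_x)/(\rho_x+j_x)}$. Thus (5.1) expresses that both $e^{i\lambda b(x)}$ and $\rho_x/j_x$ are the same at all vertices. On a regular graph with equal weights, these are the discrete forms of the last two conditions in (3.10).

Write a state as
$$\Psi=\sum_{\mathbf n}c(\mathbf n)\prod_{x\in\gamma}\sqrt{\frac{(2j_x)_{n_x}}{n_x!}}\;|\mathbf n\rangle,$$
where $(a)_n=a(a+1)\cdots(a+n-1)$. Let $e_x$ add one quantum at $x$, and let $K_i^{\rm tot}=\sum_xK_i(x)$. Equation (4.1) gives
$$(Z_xc)(\mathbf n)=c(\mathbf n+e_x), \tag{5.2}$$
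$$(K^{\rm tot}_-c)(\mathbf n)=\sum_x(n_x+2j_x)\,c(\mathbf n+e_x),\qquad (K^{\rm tot}_+c)(\mathbf n)=\sum_xn_x\,c(\mathbf n-e_x). \tag{5.3}$$

By (5.2), the constraints (5.1) hold if and only if $c$ depends only on $|\mathbf n|=\sum_xn_x$. Their kernel is therefore the image of
$$J|j,n\rangle=\sqrt{\frac{n!}{(2j)_n}}\sum_{|\mathbf n|=n}\prod_{x\in\gamma}\sqrt{\frac{(2j_x)_{n_x}}{n_x!}}\;|\mathbf n\rangle. \tag{5.4}$$
Comparing coefficients in $\prod_x(1-u)^{-2j_x}=(1-u)^{-2j}$ shows that $J$ is an isometry on $D_j$.

### 5.2 Quantum dynamics

**Theorem 3.** *For every non-empty graph and all weights, the kernel of (5.1) is preserved by the full evolution, and*
$$\hat v[1]\,J=J\,\hbar\lambda K_0,\qquad e^{it\hat\Pi[1]/\hbar}\,J=J\,e^{i\kappa tK_2}. \tag{5.5}$$
*For $j=1$, for instance with weights $1/L$ on $L$ vertices, the reduced theory is exactly solvable LQC. Conversely, every isometry from $D_1$ into our Hilbert space that satisfies (5.5) is a superposition of the maps (5.4) over metrics, graphs, and weights summing to $1$.*

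*Proof.* If $c$ depends only on $n=|\mathbf n|$, then (5.3) reduces to
$$(K_-^{\rm tot}c)(n)=(n+2j)\,c(n+1),\qquad (K_+^{\rm tot}c)(n)=n\,c(n-1).$$
Also, $K_0^{\rm tot}=j+n$. These are the same formulae for a single copy of $D_j$. Thus $J$ intertwines the generators on a dense set of analytic vectors, and (5.5) follows.

Now let $j=1$, and expand a solution as $\sum_{\rho\ge1}\rho^{-1/2}\psi(\rho,\phi)\,J|1,\rho-1\rangle$. Its squared norm is $\sum_\rho|\psi|^2/\rho$. By (5.5), it evolves according to $\partial_\phi^2=-\kappa^2K_2^2$. Inserting (4.1) and restoring $\kappa^2=12\pi G$, we obtain
$$\partial_\phi^2\psi(\rho)=3\pi G\,\rho\,\big[(\rho+1)\psi(\rho+2)-2\rho\,\psi(\rho)+(\rho-1)\psi(\rho-2)\big]. \tag{5.6}$$
With $\nu=2\lambda'\rho$, where $\lambda'$ is the polymerisation scale used in [10], this is the difference equation and scalar product of [10] and of section 5.2 of [1].

For the converse, let $I$ be such an isometry. Conjugation by $e^{i\pi K_0/2}$ turns $K_2$ into $\pm K_1$, so $I$ intertwines $K_\pm$ as well. The vector $I|1,0\rangle$ has $K_0^{\rm tot}=1$. Since weights are positive, $j+|\mathbf n|=1$ forces $\mathbf n=0$ and $j=1$. Hence $I|1,0\rangle$ is a superposition of vectors $J|1,0\rangle$. Repeated application of $K_+^{\rm tot}$ determines $I$ on the rest of the basis. ∎

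Since $J$ intertwines $K_2$, it also intertwines $|K_2|$. The positive frequency evolution of LQC and its Dirac observables, the scalar field momentum and the volume at given $\phi$, are therefore embedded as well.

For equal weights, (5.4) is symmetric in the vertices, so $J$ descends isometrically to the gauge invariant Hilbert space. The embeddings are also consistent under refinement: splitting a vertex and applying (5.4) to it gives the map (5.4) of the finer graph, because $c$ still depends only on $|\mathbf n|$. On one vertex, $J$ is the identity, and we recover the embedding of [1] in the sectors of integer $\rho$.

## 6 Comments

**Where did the spatial derivatives go?**
They are contained in the classical map of Theorem 1. Different vertices evolve independently in the dressed variables, while the metric reconstructed from the corresponding classical data solves the full Einstein equations. Polymerising $b$ instead of $b_{\rm geo}$ is a choice, and we do not claim equivalence with a quantisation of local variables or with standard loop quantum gravity.

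The choice has the behaviour required of the $\bar\mu$ scheme. By appendix C, the bounce at $x$ occurs at $t_*(x)$. For a fixed solution and small $\lambda$, Theorem 1(iii) shows that the geometric mean curvature variable there is $b_{\rm geo}\approx2/\lambda$, whatever the size of the universe or the graph.

**How homogeneous are the reduced states?**
Let a region $U$ carry the fraction $\mu$ of the total weight $j$. In the state (5.4), the number of quanta in $U$ is beta-binomial with parameters $(n;2\mu j,2(1-\mu)j)$. Its mean is $\mu n$ and its variance is $\mu(1-\mu)\,n(n+2j)/(2j+1)$. For normalised $\psi$, it follows that
$$\big\|\big(\hat v(U)-\mu\,\hat v(\Sigma)\big)J\psi\big\|^2=\frac{\mu(1-\mu)}{2j+1}\Big(\langle\hat v(\Sigma)^2\rangle-(\hbar\lambda j)^2\Big).$$

For $j=1$, the share of the volume in a region fluctuates at order one, however fine the graph. By the classification in Theorem 3, this cannot be avoided in our theory if (5.6) is to hold exactly.

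With unit weights on $L$ vertices, the relative fluctuations are instead $O(L^{-1/2})$. The embedding is still exact, now of LQC in the representation $D_L$, as for the non-interacting cells of [3]. This replaces $\rho(\rho+1)$ by $\rho(\rho+1)-L(L-1)$ in the squared matrix elements of $K_+$, a small change when $\rho\gg L$.

**What is not covered?**
Theorem 1 concerns analytic solutions with a nearly isotropic big bang. This restriction replaces the accessibility of the diagonal gauge assumed in [1]. The inhomogeneities of $Q$ and $\Pi$ may be large, but oscillatory singularities are excluded. The quantum theory extends the normal form beyond this domain, where we have no geometric interpretation for it. Finally, the ADM metric at finite time is not an operator in this representation.

## 7 Conclusion

The embedding of LQC in $(b,v)$ variables does not depend on a single vertex, a spatial gauge fixing, or the neglect of spatial derivatives. Once the derivatives are absorbed by a canonical transformation, the full Hamiltonian constraint can be quantised without anomalies on all graphs. Solvable LQC is then an exactly invariant sector on each of them. The price is the non-locality of the elementary variables, and Proposition 1 shows that the natural local alternative fails. Extending the normal form to all quiescent singularities, and representing local geometric observables, remain open.

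## A Proof of Lemma 1

**Bounds on the derivative-free flow.** The norms $\|\cdot\|_s$ are submultiplicative. Since $z_0$ is analytic, for small $s$ the norms of $Q^{\pm1}$, $\Pi^{\pm1}$ and $(\zeta-k)^{-1}$ are bounded at $z_0$, uniformly on the circle $|\zeta-\omega|=\epsilon$. By the Neumann series, there is $r>0$ such that they stay bounded for $\|z-z_0\|_{s'}<5r$ and all $s'\le s$.

The eigenvalues of $k$ cannot cross this circle, so $e^{tk}=\frac1{2\pi i}\oint e^{t\zeta}(\zeta-k)^{-1}d\zeta$. Hence
$$\|e^{\pm2tk}\|\le Ce^{\pm2\omega t+2\epsilon|t|},\qquad \|e^{-2tk}-e^{-2tk'}\|\le Ce^{-2\omega t+2\epsilon|t|}\|k-k'\|. \tag{A.1}$$

**One time step.** Let $t\le T$, $d=e^{\omega t/4}$ and $s/4\le s'\le s$. Prescribe $z(t)=z$ with $\|z-z_0\|_{s'}<4r$. We claim that, for $T$ sufficiently negative, the solution exists at $t+\tau$ for $|\tau|\le1$, is holomorphic in $z$, and satisfies
$$\|z(t+\tau)-z\|_{s'-2d}\le Ce^{3\omega t}. \tag{A.2}$$

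We use norms with a shrinking radius of analyticity, in the manner of [22]:
$$[f]_l=\sum_m(1+|m|)^l\sup_{|\tau|\le1}e^{(s'-d|\tau|)|m|}|\hat f_m(\tau)|.$$
They are submultiplicative. Since $\int_0^1e^{-d|m|\tau}d\tau\le2/(d(1+|m|))$, an integration in time gains one derivative:
$$\Big[\int_0^\tau f\Big]_{l+1}\le\frac2d\,[f]_l. \tag{A.3}$$

Let $k$ and $q_1=Qe^{2tk}$ be the data at time $t$. Put $Y=e^{\tau k}W$ and $q=Y^{\rm T}q_1Y$, and consider
$$u=\int_0^\tau YF(q)Y^{-1}\,d\tau',\qquad W=1+\int_0^\tau e^{-\tau'k}u\,e^{\tau'k}W\,d\tau'. \tag{A.4}$$
A solution satisfies $\dot Y=(k+u)Y$, and $k+u$ is $q_1$-self-adjoint. It follows that $q$ and $Y^{-1}(k+u)Y$ solve (3.1).

For $[W-1]_2<\frac12$, the matrices $Y^{\pm1}$ are bounded, and $[q^{\pm1}]_2\le Ce^{\pm2\omega t+2\epsilon|t|}$. Write
$$F=N^2q^{-1}(-\mathrm{Ric}+Dw+w\otimes w),\qquad w=\partial\ln N,\qquad N^2=\det q/\Pi^2 .$$
Each term in the bracket contains two derivatives, and equally many factors of $q$ and $q^{-1}$, at most two of each. The bracket is thus bounded by $Ce^{8\epsilon|t|}$, and
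$$[F]_0\le C\eta,\qquad \eta:=e^{4\omega t+16\epsilon|t|}. \tag{A.5}$$
The same count bounds $N^2R$ by $C\eta=O(e^{3\omega t})$.

By (A.3), $[u]_1\le C\eta/d$, and the right-hand side of the equation for $W$ is within $C\eta/d^2$ of $1$ in the norm $[\,\cdot\,]_2$. This right-hand side is holomorphic in $(W,z)$. For $T$ sufficiently negative, Cauchy's estimate makes it a contraction of the ball $[W-1]_2\le\frac14$. Its fixed point is holomorphic in $z$, and real for real $z$.

Both $W-1$ and $u$ are then $O(\eta/d^2)$ in $\|\cdot\|_{s'-2d}$. The new data are
$$k(t+\tau)=W^{-1}\big(k+e^{-\tau k}u\,e^{\tau k}\big)W,\qquad q(t+\tau)=W^{\rm T}Qe^{2(t+\tau)k}W .$$
By (A.1), passing from $q$ to $Q$ costs a further factor $e^{4\epsilon|t|}$. Since $\epsilon=\omega/40$, we have $e^{4\epsilon|t|}\eta/d^2=e^{3\omega t}$. This proves (A.2).

**The limit.** Analytic solutions of (3.1) are determined by their Cauchy data, by the abstract Cauchy-Kovalevskaya theorem [23] applied to $(q,\partial q,k)$. The steps therefore compose to propagators $\mathcal U(t_2,t_1):z(t_1)\mapsto z(t_2)$ for $t_1,t_2\le T$.

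The losses of radius and the displacements in (A.2) form geometric series. For $T$ sufficiently negative, $s/2\le s'\le s$ and $\|z-z_0\|_{s'}<3r$, we obtain
$$\|\mathcal U(t_2,t_1)z-z\|_{s'-s/8}\le Ce^{3\omega\max(t_1,t_2)}<r. \tag{A.6}$$
By Cauchy's estimate, $\mathcal U(t_2,t_1)$ is Lipschitz with constant $2$ between these norms on the ball of radius $2r$.

Let $\|z-z_0\|_s<r$ and $t_0<t_1\le t$. Using $\mathcal U(t,t_0)=\mathcal U(t,t_1)\,\mathcal U(t_1,t_0)$, we find
$$\|\mathcal U(t,t_0)z-\mathcal U(t,t_1)z\|_{3s/4}\le2Ce^{3\omega t_1}.$$
Thus $z(t)=\lim_{t_1\to-\infty}\mathcal U(t,t_1)z$ exists uniformly on the ball. It is holomorphic in $z$, defines a solution, and obeys the bound in (a).

Any solution converging to $z$ satisfies $z(t)=\mathcal U(t,t_1)z(t_1)$. Letting $t_1\to-\infty$ and using the Lipschitz bound, with a smaller $s$ if necessary, shows that it is the same solution. This proves (a).

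For (b), equation (A.6) shows that $\mathcal U(t,t_1)z(t_1)$ is Cauchy as $t\to-\infty$. Its limit is real and remains in the ball on which (A.1) was derived, so it belongs to $\mathcal A$. ∎

## B Proof of Proposition 1

Differentiate (3.12), use (3.11), and evaluate at $(h,\dot h)=(B,-A)$. Preservation requires
$$B\dot A-A\dot B-A^2-m^2e^{4\omega t}B^2=0$$
for all integers $m$, and hence as a polynomial identity. If $B$ vanishes identically, so does $A$. Otherwise, restrict to an interval on which the leading coefficient of $B$ has no zero. There, $w=-A/B$ is rational in $m$ and solves
$$\dot w+w^2+m^2e^{4\omega t}=0 .$$

Expand $w=\sum_nw_n(t)m^{-n}$ at $m=\infty$. The leading term must be $w_{-1}m$ with $w_{-1}=\pm ie^{2\omega t}$. The equation then gives $w_0=-\omega$ and, recursively, $w_n\propto e^{-2n\omega t}$.

Hence $w=2\omega\,\zeta\,y(\zeta)$, where $\zeta=me^{2\omega t}/(2\omega)$ and $y$ is a rational function with
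$$y'+\frac y\zeta+y^2+1=0,\qquad y=\pm i-\frac1{2\zeta}+O(\zeta^{-2})\quad\text{at infinity}.$$
We conclude with the classical residue argument for Bessel's equation, see [24]. Comparing the most singular terms shows that $y$ has no pole at $0$, and that every other pole is simple with residue $1$. The sum of the residues is therefore a non-negative integer. The expansion at infinity says that it is $-\frac12$, a contradiction. ∎

## C Semiclassical states

Divide $\Sigma$ into $L$ equal cubes $c_x$, and put a vertex of weight $1$ at each centre $x$. We use the coherent states obtained by acting with $SU(1,1)$ on $|1,0\rangle$ [25].

In $|1,0\rangle$, the operator $\sum_i\xi^iK_i$ has mean $\xi^0$ and variance $\frac12((\xi^1)^2+(\xi^2)^2)$. The form $(\xi^0)^2-(\xi^1)^2-(\xi^2)^2$ is invariant under the group. Every coherent state therefore has
$$(\Delta K_0)^2=\tfrac12(\langle K_0\rangle^2-1),\qquad (\Delta K_2)^2=\tfrac12(\langle K_2\rangle^2+1). \tag{C.1}$$

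Put $y_x=\int_{c_x}\Pi/(\kappa\hbar)$, which is of order $1/(L\hbar)$. Choose the coherent state with $\langle K_1\rangle=0$ and $\langle K_2\rangle=y_x$, and apply $e^{i\kappa(t-t_*(x))K_2}$ to it. The product of these states over all vertices evolves according to (4.2). Since $\dot K_0=\kappa K_1$ and $\dot K_1=\kappa K_0$,
$$\hbar\lambda\langle K_0(x)\rangle=\frac\lambda\kappa\Big(\int_{c_x}\Pi\Big)\sqrt{1+y_x^{-2}}\;\cosh\kappa\big(t-t_*(x)\big).$$
On the other hand, (3.7) with $b_*=2/\lambda$ gives
$$v\Big(1+\frac{\lambda^2b^2}4\Big)=\frac{\lambda\Pi}\kappa\cosh\kappa(t-t_*).$$

The logarithm of $\cosh\kappa(t-t_*)$ has a spatial gradient bounded independently of $t$. The Riemann sums thus have errors $V_t\,O(L^{-1/3})$ uniformly in $t$, and the square root contributes $V_t\,O(L^2\hbar^2)$. For the same reason, each vertex has mean volume $O(V_t/L)$. Variances add in a product state, so (C.1) gives $\Delta\hat v[f]=V_t\,O(L^{-1/2})$. The estimates for $\hat\Pi[f]$ follow in the same way from $\langle K_2(x)\rangle=y_x$ and (C.1).

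For the conformal sector, let $l=\lceil\hbar^{-1/2}\rceil$ and take the time independent unit vector
$$\Phi=l^{-r/2}\sum_{a\in\{1,\dots,l\}^r}e^{i\sum_ia_ip[h_i]}\,\Big|g+\hbar\sum_ia_ih_i\Big\rangle .$$
All metrics in this sum are Riemannian for small $\hbar$, and they differ from $g$ by $O(\hbar^{1/2})$. The operator $e^{-i\hat p[h_i]}$ shifts $a_i$ by one. Only two boundary layers of the sum fail to match, so
$$\big\|\big(e^{-i\hat p[h_i]}-e^{-ip[h_i]}\big)\Phi\big\|=\sqrt{2/l}=O(\hbar^{1/4}).$$
The tensor product of $\Phi$ with the state above proves Theorem 2(ii). ∎
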